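\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb}

\newcommand{\G}{{\cal G}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tq}{\widetilde q^{\,+}}
\newcommand{\tj}{\widetilde j}

\begin{document}

\title{All-loop gauge dependence of the divergences\\ in $6D$, ${\cal N}=(1,0)$ abelian theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the effective action of $6D$, ${\cal N}=(1,0)$ supersymmetric electrodynamics depends on the gauge parameter $\xi$ in all orders of perturbation theory. Using harmonic superspace and dimensional reduction, we derive a closed equation for this dependence, which is bilinear in the hypermultiplet equations of motion. For two hypermultiplet legs and any number of gauge legs it is solved by a superfield Landau--Khalatnikov--Fradkin transformation. We also prove that in the Feynman gauge the $L$-loop correction to the hypermultiplet propagator is governed by a polynomial in the squared distance between the harmonics, with degree at most $L/2$ and no constant term. Together these results give the two highest harmonic structures of the propagator in closed form for every $L$ and $\xi$. It follows that for any $\xi\ne1$ the hypermultiplet two-point function diverges in every loop, each time with a new harmonic structure. Finally, we calculate the gauge-dependent part of the two-loop counterterm bilinear in the hypermultiplets, to all orders in the gauge superfield.
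\end{abstract}

\section{Introduction}

The coupling constant of a six-dimensional gauge theory has negative mass dimension, so every loop can bring new counterterms. How strongly extended supersymmetry restricts them is an old question \cite{HS,FT,MS}. Off shell it is best studied in harmonic superspace \cite{GIOS,HSW,Zupnik,BIS}, where ${\cal N}=(1,0)$ supersymmetry is manifest in each supergraph.

This technique gave the one-loop divergences of ${\cal N}=(1,0)$ theories in the Feynman gauge \cite{Abelian,Nonabelian}, and later several two-loop results \cite{TwoPoint,TwoLoopA,TwoLoopB}; see \cite{Review} for a recent survey. Off-shell divergences, however, depend on the gauge. Buchbinder, Ivanov, Merzlikin and Stepanyantz \cite{BIMS} found the one-loop divergences of the abelian theory in the superfield $\xi$-gauge, and showed that the hypermultiplet two-point function diverges for $\xi\ne1$. The analysis was extended, again in one loop, to non-abelian \cite{BIMS2} and higher-derivative \cite{HD} theories. To our knowledge, the gauge dependence of these models has not been calculated beyond one loop.

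In ordinary electrodynamics the $\xi$-dependence is given exactly by the Landau--Khalatnikov--Fradkin (LKF) transformation \cite{LK,Fradkin,Zumino} or, equivalently \cite{Equiv}, by the Nielsen identities \cite{Nielsen}. It has been used to generate multi-loop terms, e.g., in \cite{Kissler,KT}. We borrow this idea. In harmonic superspace it meets two difficulties. The propagator of the gauge parameter is a harmonic distribution, so it is not obvious that it can be exponentiated. Moreover, the transformation only relates one gauge to another, and the Feynman gauge propagator is an unknown function of the harmonics.

In this paper we overcome both difficulties for ${\cal N}=(1,0)$ electrodynamics. The main results are:
\begin{itemize}
\item the exact equation (\ref{Flow}) for the whole effective action, and its solution (\ref{LKF}) in the sector bilinear in the hypermultiplets, which contains all the gauge-dependent divergences of \cite{BIMS};
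\item the all-loop restriction (\ref{Structure}) on the Feynman gauge propagator, and the resulting $L$-loop expressions (\ref{Top}), (\ref{Next}) and (\ref{RL}), which are exact in $\xi$;
\item the two-loop divergence (\ref{TwoLoop}) with any number of gauge legs.
\end{itemize}

Sect.~\ref{S2} fixes the conventions and analyzes the longitudinal part of the gauge propagator. The exact gauge dependence is derived in Sect.~\ref{S3} and applied to the two-point function in Sect.~\ref{S4}. The counterterms with external gauge legs are constructed in Sect.~\ref{S5}, and Sect.~\ref{S6} compares the results with direct supergraph calculations. The proof of (\ref{Structure}) and the momentum integrals are given in two Appendices.

\section{$6D$, ${\cal N}=(1,0)$ electrodynamics in the $\xi$-gauge}
\label{S2}

\subsection{The action}

We use the conventions of \cite{BIMS}. The coordinates are $z=(x^M,\theta^{ai})$ and $u^\pm_i$, with $u^{+i}u^-_i=1$. Analytic superfields are annihilated by $D^+_a$ and integrated with the measure $d\mu=d\zeta^{(-4)}du$, so that $d^{14}z\,du=d\mu\,(D^+)^4$. We abbreviate $(12)=u_1^{+i}u^+_{2i}$, $(1^-2^+)=u_1^{-i}u^+_{2i}$, etc., and introduce
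\begin{equation}
s=(12)(1^-2^-)=1+(1^+2^-)(1^-2^+)=\sin^2(\vartheta/2),
\end{equation}
where $\vartheta$ is the angle between $u_1$ and $u_2$ on the harmonic sphere. A vertical bar after a two-point function means that $\theta_1=\theta_2$.

The action and the gauge-fixing term are
\begin{align}
S&=\frac{1}{4f_0^2}\int d^{14}z\,du_1du_2\,\frac{V_1^{++}V_2^{++}}{(12)^2}-\int d\mu\;\tq\,\nabla^{++}q^+,\label{Action}\\
S_{\rm gf}&=-\frac{1}{4f_0^2\xi_0}\int d^{14}z\,du_1du_2\,\frac{(1^-2^-)}{(12)^3}\,D_1^{++}V_1^{++}\,D_2^{++}V_2^{++},
\end{align}
where $\nabla^{\pm\pm}=D^{\pm\pm}+iV^{\pm\pm}$. We allow $N$ hypermultiplets and suppress the flavor index. The model of \cite{BIMS} has $N=1$, and $N=0$ stands for the quenched approximation. The action $S$ is invariant under $V^{++}\to V^{++}-D^{++}\lambda$, $q^+\to e^{i\lambda}q^+$ with analytic $\lambda$. We write
\begin{equation}
\eta=\xi_0-1,
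\end{equation}
and a subscript $F$ refers to the Feynman gauge $\eta=0$.

The connections can be expressed through the bridge $b$ as $V^{\pm\pm}=-D^{\pm\pm}b$. We will need the combination
\begin{equation}
U_{12}=e^{ib(z,u_1)-ib(z,u_2)}=\exp\Big(-i\int du_3\,\frac{(12)\,V^{++}(z,u_3)}{(13)(32)}\Big).
\end{equation}
The gauge invariant strength is $F^{++}=(D^+)^4V^{--}=F^{ij}(z)u_i^+u_j^+$. We also put $F^{+-}=F^{ij}u^+_iu^-_j$ and $F_{12}=F^{ij}u^+_{1i}u^+_{2j}$.

\subsection{Regularization and the Ward identity}

The generating functional $Z=e^{iW}$ contains the sources $\int d\mu\,(JV^{++}+jq^++\tj\,\tq)$, and the effective action $\Gamma$ is the Legendre transform of $W$. We regularize by dimensional reduction \cite{Siegel} to $D=6-\ve$. Scaleless integrals then vanish and loop momenta can be shifted, so the hypermultiplet determinant is gauge invariant. The resulting Ward identity \cite{BIMS} is
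\begin{equation}\label{Ward}
\langle\rho\rangle=-D^{++}\frac{\delta S_{\rm gf}}{\delta V^{++}},\qquad \rho\equiv D^{++}J+i\,(jq^+-\tj\,\tq),
\end{equation}
where the right-hand side is taken at the mean field.

The model (\ref{Action}) has a chiral anomaly \cite{TS,KNS}, which comes from the closed hypermultiplet loop with four gauge legs. As in \cite{BIMS}, we disregard it: our statements are identities between dimensionally reduced supergraphs. In a scheme that exhibits an uncancelled anomaly, diagrams containing this loop would give extra terms. There are no such diagrams for $N=0$, nor in the hypermultiplet two-point function through two loops.

\subsection{The Feynman rules}

The propagators are \cite{BIMS}
\begin{align}
i\langle q_1^+\widetilde q_2^{\,+}\rangle_0&=G_0(1,2)=\frac{(D_1^+)^4(D_2^+)^4}{(12)^3\,\partial^2}\,\delta^{14}(z_1-z_2),\\
i\langle V_1^{++}V_2^{++}\rangle_0&=-2f_0^2\Big(\frac{\xi_0}{\partial^2}(D_1^+)^4\delta^{(2,-2)}(u_2,u_1)-\frac{\eta}{\partial^4}\frac{(D_1^+)^4(D_2^+)^4}{(12)^2}\Big)\delta^{14}(z_1-z_2).\label{Photon}
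\end{align}
After the Wick rotation $\partial^2\to P^2=-p^2$ and $(\partial^2)^{-\alpha}\delta^6(x)=i\,d_\alpha(X)$, where $X^2=-x^2$ and
\begin{equation}\label{d}
d_\alpha(X)=\int\frac{d^DK}{(2\pi)^D}\frac{e^{iKX}}{(K^2)^\alpha}=\frac{\Gamma(D/2-\alpha)}{4^\alpha\pi^{D/2}\Gamma(\alpha)}\,(X^2)^{\alpha-D/2}.
\end{equation}
We use the standard identities \cite{GIOS,BIMS}
\begin{gather}
D_1^{++}\frac{1}{(12)^n}=\frac{(D_1^{--})^{n-1}}{(n-1)!}\,\delta^{(n,-n)}(u_1,u_2),\label{Harm}\\
(D_1^+)^4(D_2^+)^4\delta^8\big|=(12)^4,\qquad (D_1^+)^4(D_2^+)^4(D_3^+)^4\delta^8\big|=(12)^2(13)^2(23)^2\,\partial^2,\label{Dalg}
\end{gather}
where $\delta^8=\delta^8(\theta_1-\theta_2)$. On analytic superfields $(D^+)^4(D^{--})^k$ vanishes for $k=0,1$ and equals $2\partial^2$ for $k=2$. Inserting $u_2^+=(12)u_1^--(1^-2^+)u_1^+$ into $(D_2^+)^4$ therefore gives (cf.\ \cite{KM})
\begin{equation}\label{Divisible}
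(D_1^+)^4(D_2^+)^4=(12)^2\Big[(1^-2^+)^2\,\partial^2(D_1^+)^4+(12)\cdot(\mbox{polynomial in the harmonics})\Big].
\end{equation}

From (\ref{Harm}) we have
\begin{equation}
D_1^{++}D_2^{++}\frac{(1^-2^-)}{(12)^3}=\frac{1}{(12)^2}-\frac12(D_1^{--})^2\delta^{(2,-2)}(u_1,u_2).
\end{equation}
Hence the propagator (\ref{Photon}) splits as
\begin{gather}
\langle V_1^{++}V_2^{++}\rangle_0=\langle V_1^{++}V_2^{++}\rangle_{0,F}+D_1^{++}D_2^{++}\Delta(1,2),\label{Split}\\
\Delta(1,2)=-2if_0^2\eta\,\frac{(1^-2^-)}{(12)^3}\,\frac{(D_1^+)^4(D_2^+)^4}{\partial^4}\,\delta^{14}(z_1-z_2).
\end{gather}
By (\ref{Divisible}), $\Delta$ is a polynomial in the harmonics multiplied by the phase $(1^-2^-)/(12)$. It is thus a bounded function of the harmonics, and its powers contain no coinciding harmonic singularities. Also, $\Delta(1,1)=0$, being a scaleless integral.

Finally, let $\Phi(1,2)$ be analytic in both arguments. The spinor derivatives in $\Delta$ commute with $\Phi$, so (\ref{Dalg}) gives the multiplication rule
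\begin{equation}\label{Product}
\Delta\,\Phi=(D_1^+)^4(D_2^+)^4\Big[\delta^8\,\frac{\Delta|\;\Phi|}{(12)^4}\Big],\qquad \Delta|=2f_0^2\eta\,s\,d_2(X).
\end{equation}

\section{Exact gauge dependence of the effective action}
\label{S3}

\subsection{The generating functional}

According to (\ref{Split}), Wick's theorem for $V^{++}$ is reproduced by setting $V^{++}=V_F^{++}-D^{++}\lambda$. Here $V_F^{++}$ has the Feynman gauge propagator, and $\lambda$ is an independent free analytic superfield with $\langle\lambda_1\lambda_2\rangle=\Delta(1,2)$. The substitution $q^+\to e^{i\lambda}q^+$ removes $\lambda$ from the interaction and leaves it only in the source terms. Therefore
\begin{equation}\label{Z}
Z[J,j,\tj\,]=\Big\langle \exp\Big(i\int d\mu\,\lambda\,D^{++}J\Big)\,Z_F[J,e^{i\lambda}j,e^{-i\lambda}\tj\,]\Big\rangle_\lambda .
\end{equation}
In particular, a Green function of hypermultiplets with charges $e_a=\pm1$ equals its Feynman gauge value times $\exp(-\sum_{a<b}e_ae_b\Delta(a,b))$. The derivation is unchanged if gauge invariant $\xi_0$-independent counterterms are added to $S$.

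\subsection{The vanishing of the gauge dependence on shell}

Let $\Delta'=\Delta/\eta$. Differentiating a Gaussian average with respect to $\xi_0$ inserts the operator $\frac12\int d\mu_1d\mu_2\,\Delta'(1,2)\,\delta^2/\delta\lambda_1\delta\lambda_2$. In (\ref{Z}) each derivative brings down $i\rho$, and the term in which the second derivative acts on $\rho$ is proportional to $\Delta'(1,1)=0$. Thus
\begin{equation}
\frac{\partial\Gamma}{\partial\xi_0}=\frac{\partial W}{\partial\xi_0}=\frac i2\int d\mu_1d\mu_2\,\Delta'(1,2)\Big(\langle\rho_1\rangle\langle\rho_2\rangle+\langle\rho_1\rho_2\rangle_c\Big).
\end{equation}
By (\ref{Ward}), the disconnected term is the same functional of $V^{++}$ as in the theory without hypermultiplets. There $\Gamma=S+S_{\rm gf}$, so this term equals $\partial S_{\rm gf}/\partial\xi_0$. In the connected term we substitute $j=-\delta\Gamma/\delta q^+$ and $\tj=-\delta\Gamma/\delta\tq$, and obtain
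\begin{align}
\frac{\partial(\Gamma-S_{\rm gf})}{\partial\xi_0}=-\frac i2\int d\mu_1d\mu_2\,\Delta'(1,2)\Big[&\frac{\delta\Gamma}{\delta q_1^+}\frac{\delta\Gamma}{\delta q_2^+}\langle q_1^+q_2^+\rangle_c+\frac{\delta\Gamma}{\delta\widetilde q_1^{\,+}}\frac{\delta\Gamma}{\delta\widetilde q_2^{\,+}}\langle\widetilde q_1^{\,+}\widetilde q_2^{\,+}\rangle_c\nonumber\\
&-2\,\frac{\delta\Gamma}{\delta q_1^+}\frac{\delta\Gamma}{\delta\widetilde q_2^{\,+}}\langle q_1^+\widetilde q_2^{\,+}\rangle_c\Big].\label{Flow}
\end{align}
The connected functions are entries of the inverse Hessian of $\Gamma$, multiplied by $i$. So (\ref{Flow}) is a closed equation, which determines $\Gamma$ in any gauge from $\Gamma_F$.

It shows that the gauge dependence has a zero of second order on the hypermultiplet equations of motion, in all loops and for arbitrary off-shell $V^{++}$. In particular, the part of $\Gamma-S_{\rm gf}$ without hypermultiplets does not depend on $\xi_0$.

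\subsection{Terms with two hypermultiplet legs}

Write the part of $\Gamma$ bilinear in the hypermultiplets as $-\int d\mu\;\tq\,\G^{-1}[V^{++}]\,q^+$. By charge conservation, $V^{++}$ and $q^+$ do not mix at $q^+=0$. Hence $\G(1,2)=i\langle q_1^+\widetilde q_2^{\,+}\rangle_c$ is the exact propagator in the mean field $V^{++}$. Only the last term of (\ref{Flow}) contributes at this order, and it gives $\partial\G(1,2)/\partial\xi_0=\Delta'(1,2)\,\G(1,2)$. Integrating, we find
\begin{equation}\label{LKF}
\G(1,2)=e^{\Delta(1,2)}\,\G_F(1,2)\qquad\mbox{for any }V^{++}.
\end{equation}
At $\theta_1=\theta_2$ and $D=6$ the factor in this relation is
\begin{equation}
e^{\Delta|}=\exp\Big(\frac{(\xi_0-1)f_0^2\,s}{8\pi^3X^2}\Big).
\end{equation}
It is finite at separated points. Its higher powers are increasingly singular at $X\to0$, and this is the source of the gauge-dependent divergences.

\section{Two-point hypermultiplet Green function in all loops}
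\label{S4}

In this section $V^{++}=0$, and $L$-loop quantities are sums of supergraphs without counterterm insertions.

\subsection{The Feynman gauge}

Define the kernels
\begin{equation}
A_n=\frac{s^n}{(12)^3}\,(D_1^+)^4(D_2^+)^4\,\delta^{14}(z_1-z_2),
\end{equation}
so that $G_0=A_0/\partial^2$. By (\ref{Divisible}), $A_n$ is polynomial in the harmonics for $n\ge1$. In Appendix~\ref{AppA} we prove that for every $L\ge1$
\begin{equation}\label{Structure}
\G_F^{(L)}=\sum_{1\le n\le L/2} g_{F,n}^{(L)}(\partial^2)\,A_n .
\end{equation}
Thus the coefficient of $A_0$ receives no quantum corrections, and the structure $A_n$ cannot appear before $2n$ loops.

For $L=1$ the sum is empty. For $L=2$ there is one coefficient, which is known. Eq.~(26) of \cite{TwoPoint}, with $C_2=0$, $C(R)=1$, $T(R)=N$ and after the Wick rotation, gives
\begin{align}
g^{(2)}_{F,1}&=4f_0^4\int\frac{d^DK\,d^DQ}{(2\pi)^{2D}}\,\frac{1}{K^2Q^2(K+P)^2(K+Q)^2}\Big[\frac{1}{(K+Q+P)^2}+\frac{N}{K^2}\Big]\nonumber\\
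&=\frac{4f_0^4\,h}{(4\pi)^D}\,(P^2)^{1-\ve}.\label{F2}
\end{align}
To pass from the effective action quoted there to the propagator we used (\ref{Amputation}) below. The constant $h$ is given in (\ref{h}).

\subsection{The general gauge}

By (\ref{Product}), multiplication by $\Delta$ turns $A_n$ into $A_{n+1}$ and multiplies its coefficient by $2f_0^2\eta\,d_2(X)$ in coordinate space. Eqs.~(\ref{LKF}) and (\ref{Structure}) then give
\begin{equation}\label{General}
\G^{(L)}=\sum_{n=1}^{L}g_n^{(L)}A_n,\qquad g_n^{(L)}(X)=\sum_{k\ge0}\frac{\big(2f_0^2\eta\,d_2(X)\big)^k}{k!}\,g_{F,n-k}^{(L-k)}(X),
\end{equation}
where $g^{(0)}_{F,0}=d_1$. A term of the sum over $k$ can be nonzero only if $n-k\le(L-k)/2$. For $n=L$ this leaves only $k=L$. For $n=L-1$ it leaves only $k=L-2$, because $\G_F^{(1)}=0$. The unknown Feynman gauge contributions of three and more loops therefore drop out of the two highest coefficients.

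Denote the Fourier transform of $d_\alpha\,d_2^{\,n}$ by $Y_n(\alpha)$; it is the product of $\Gamma$-functions (\ref{Y}). For arbitrary $\xi_0$ and $\ve$ we obtain
\begin{align}
g_L^{(L)}&=\frac{(2f_0^2\eta)^L}{L!}\,Y_L(1)=\Big(\frac{2f_0^2\eta}{(4\pi)^3}\Big)^{L}\frac{2\,(p^2)^{L-1}}{\ve\,(L!)^2(L+1)!}+O(\ve^0),\label{Top}\\
g_{L-1}^{(L)}&=\frac{(2f_0^2\eta)^{L-2}}{(L-2)!}\,\frac{4f_0^4h}{(4\pi)^D}\,Y_{L-2}(\ve-1)\nonumber\\
&=\Big(\frac{2f_0^2}{(4\pi)^3}\Big)^{L}\frac{2(6-N)\,\eta^{L-2}\,(p^2)^{L-1}}{3\ve^2\,(L-2)!\,L!\,(L+1)!}+O(\ve^{-1}),\qquad L\ge2.\label{Next}
\end{align}
Eq.~(\ref{General}) also shows that $g_1^{(L)}$ is gauge independent for $L\ge2$. Consequently, (\ref{Top}) and (\ref{Next}) give the complete two-loop propagator and the complete gauge dependence of the three-loop one, including the finite parts.

\subsection{The contribution to the effective action}

With $\delta\G=\G-G_0$, the inverse propagator is
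\begin{equation}\label{Inverse}
\G^{-1}=D^{++}-D^{++}\big(\delta\G-\delta\G\,D^{++}\delta\G+\ldots\big)D^{++}.
\end{equation}
For $m,n\ge1$ the second identity in (\ref{Dalg}) gives
\begin{equation}
\big(A_mD^{++}A_n\big)(1,3)\big|=(13)^2\,\partial^2\delta^6(x_1-x_3)\int du_2\,\frac{s_{12}^m}{(12)}\,D_2^{++}\frac{s_{23}^n}{(23)}.
\end{equation}
The integral is an $SU(2)$ invariant polynomial of charges $(-1,-1)$. Its isospin is at most $m-\frac12$ in $u_1$ and at most $n-\frac12$ in $u_3$, so it is a combination of $s_{13}^k/(13)$ with $1\le k\le\min(m,n)$. A supersymmetric analytic kernel that is polynomial in the harmonics is fixed by its lowest component (Appendix~\ref{AppA}). Hence $A_mD^{++}A_n$ is a combination of the corresponding $\partial^2A_k$. For example, $\int du_2\,(1^-2^-)(2^+3^-)=\frac12(1^-3^-)$ gives $A_1D^{++}A_1=\frac12\partial^2A_1$. It follows that at $L$ loops the products in (\ref{Inverse}) do not contribute to $A_L$.

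Next we use $D_1^{++}s=(12)(1^+2^-)$, $D_2^{++}s=(12)(1^-2^+)$ and $D_1^{++}D_2^{++}s=(12)^2$. Integration by parts gives, for $n\ge1$,
\begin{equation}\label{Amputation}
\int d\mu\;\tq D^{++}A_nD^{++}q^+=-\int d^{14}z\,du_1du_2\,\frac{\widetilde q_1^{\,+}q_2^+}{(12)}\,\big[n^2s^{n-1}-n(n-1)s^{n-2}\big].
\end{equation}
The harmonic $\delta$-function arising for $n=1$ drops out by analyticity. The $L$-loop two-point term of the effective action is therefore
\begin{equation}
-\int\frac{d^6p}{(2\pi)^6}\,d^8\theta\,du_1du_2\,\frac{\tq(p,\theta,u_1)\,q^+(-p,\theta,u_2)}{(12)}\,R^{(L)}(p,s),
\end{equation}
where $R^{(L)}$ is a polynomial in $s$ with the highest term $L^2g_L^{(L)}s^{L-1}$. In the first two orders
\begin{align}
R^{(1)}&=2f_0^2\eta\,Y_1(1),\label{R1}\\
R^{(2)}&=g^{(2)}_{F,1}+2f_0^4\eta^2\big[(4s-2)\,Y_2(1)-P^2\,Y_1(1)^2\big].
\end{align}
For any $L$, Eq.~(\ref{Top}) yields
\begin{equation}\label{RL}
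R^{(L)}=\bigg[\Big(\frac{2f_0^2(\xi_0-1)}{(4\pi)^3}\Big)^{L}\frac{2\,(p^2)^{L-1}}{\ve\,[(L-1)!]^2(L+1)!}+O(\ve^0)\bigg]s^{L-1}+\mbox{lower powers of }s.
\end{equation}
Thus, in every gauge except the Feynman one, the two-point function diverges in every loop. The pole in (\ref{RL}) is simple, local in $x$ and independent of $N$. Its harmonic structure $s^{L-1}/(12)$ does not occur in any lower order.

\section{The gauge-dependent part of the two-loop divergences}
\label{S5}

We now keep $V^{++}$ arbitrary and subtract the subdivergences. The symbol $\Gamma_\infty^{(L)}$ denotes minus the $L$-loop counterterm in minimal subtraction, with the subtraction scale set to one. Evanescent terms containing the $\ve$-scalar components of the external connection are omitted.

In the Feynman gauge, the one-loop term linear in $V^{++}$ is $2if_0^2\,C\int d\mu\;\tq F^{++}q^+$, where $C$ is the Euclidean scalar triangle integral \cite{BIMS}. When $F^{++}$ carries no momentum, $C=Y_1(1)$. Including the Feynman gauge counterterms, the hypermultiplet operator becomes
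\begin{equation}
K=\nabla^{++}+K_1+K_2,\qquad K_1=\frac{2if_0^2}{\ve(4\pi)^3}\,F^{++}.
\end{equation}
The two-loop term $K_2$ will not be needed explicitly. With these counterterms, and with the one-loop counterterm proportional to $(F^{++})^2$, the function $\G_F$ is finite through two loops, and (\ref{LKF}) still holds. Let $G=(\nabla^{++})^{-1}$. The remaining poles of $\G$ are
\begin{equation}\label{cdef}
c_1=\big[\Delta\,G\big]_{\rm pole},\qquad c_2=\big[\tfrac12\Delta^2\,G+\Delta\,\G_F^{(1)}\big]_{\rm pole},
\end{equation}
where the products are pointwise. By (\ref{Product}) and $\Delta|\sim X^{-2}$, it suffices to know $G|$ through order $X^{-2}$ and $\G_F^{(1)}|$ through order $X^{-4}$. The remainders give integrable singularities.

For $x_1\ne x_2$ the function $e^{-ib_1}Ge^{ib_2}$ is annihilated by $D_1^{++}$ and $D_2^{++}$, so it is bilinear in $u_1^+$ and $u_2^+$. Factor out the straight Wilson line $I(x_1,x_2)$ of the vector connection. The coefficients of the short-distance expansion are then gauge invariant superfields. Up to dimension two the only ones that can occur are $1$ and $F^{ij}$, since $X^MX^NF_{MN}=0$. Hence
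\begin{equation}\label{Short}
G|=i\,U_{12}\,I(x_1,x_2)\Big[(12)\,d_1+iF_{12}\,d_2+O(|X|^{-1})\Big].
\end{equation}
To fix the coefficient of $F_{12}$ we put $u_1=u_2$ in the known representation of $G$ \cite{GIOS,Abelian}. It is obtained from $G_0$ by inserting $U_{12}$ and replacing $\partial^2$ with $\frac12(D^+)^4(\nabla^{--})^2$. At this order only the term $iF^{++}\nabla^{--}$ of the latter operator contributes. It gives $-iF^{++}\partial^{-4}D_1^{--}(12)=iF^{++}\partial^{-4}$, in agreement with (\ref{Short}).

The function $\G_F^{(1)}$ vanishes at $V^{++}=0$. By the same covariance argument its expansion starts with $F^{ij}$, and the coefficient can be calculated for constant $F^{ij}$. In that case $F^{+-}$ is analytic and $F^{++}=[D^{++},F^{+-}]$, so
\begin{equation}\label{GF1}
\G_F^{(1)}=2if_0^2\,C_R\,G_0F^{++}G_0=2if_0^2\,C_R\,\big(F_1^{+-}-F_2^{+-}\big)\,G_0,\qquad C_R=Y_1(1)-\frac{1}{\ve(4\pi)^3}.
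\end{equation}

We substitute (\ref{Short}) and (\ref{GF1}) into (\ref{cdef}) and take the poles from (\ref{Poles}) and (\ref{Ladder}). The Wilson line converts $\partial^2\delta^6$ into $\nabla^2\delta^6$, where $\nabla^2=\nabla^M\nabla_M$ is built from the gauge covariant vector derivative. Acting on an analytic superfield $\psi$ of harmonic charge $3$, the operators are
\begin{align}
c_1\psi&=\frac{2f_0^2\eta}{\ve(4\pi)^3}\,(D_1^+)^4\int du_2\,\frac{(1^-2^-)}{(12)^2}\,U_{12}\,\psi(z,u_2),\label{c1}\\
c_2\psi&=\frac{f_0^4}{(4\pi)^6}\,(D_1^+)^4\int du_2\,\frac{(1^-2^-)}{(12)^2}\,U_{12}\bigg\{\frac{\eta^2}{\ve}\,(1^-2^-)\Big[iF_{12}-\frac13(12)\nabla^2\Big]\nonumber\\
&\hspace{35mm}-i\eta\Big(\frac{2}{\ve^2}-\frac{1}{2\ve}\Big)\big(F_1^{+-}-F_2^{+-}\big)\bigg\}\,\psi(z,u_2).\label{c2}
\end{align}

To cancel these poles, put $c=c_1+c_2$ and replace $K$ in the action by
\begin{equation}
(K^{-1}-c)^{-1}=K+KcK+KcKcK+\ldots
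\end{equation}
The open hypermultiplet line becomes $K^{-1}-c$. The determinant acquires the factor ${\rm Det}(1-cK)^{-1}$, which equals one because $cK$ is a differential operator in $x$. Contractions of gauge superfields inside $c_1$ are scaleless and vanish. Through two loops the only effect is therefore $\G\to\G-c$, and the result is finite. Collecting the terms of each order, we find
\begin{align}
\Gamma_\infty^{(1)}-\Gamma_{\infty,F}^{(1)}&=\int d\mu\;\tq\,\nabla^{++}c_1\nabla^{++}q^+,\label{OneLoop}\\
\Gamma_\infty^{(2)}-\Gamma_{\infty,F}^{(2)}&=\int d\mu\;\tq\Big[\nabla^{++}\big(c_2+c_1\nabla^{++}c_1\big)\nabla^{++}\nonumber\\
&\hspace{20mm}+K_1c_1\nabla^{++}+\nabla^{++}c_1K_1\Big]q^++O\big((\tq q^+)^2\big).\label{TwoLoop}
\end{align}
These expressions are gauge invariant, contain all orders in $V^{++}$, and vanish when $\nabla^{++}q^+=\nabla^{++}\tq=0$.

The degree of divergence is $\omega=2L-N_q-N_D/2$, where $N_q$ counts the external hypermultiplets and $N_D$ the spinor derivatives on external legs \cite{Abelian}. So the only other gauge-dependent divergence possible in two loops is a logarithmic one with four hypermultiplet legs. It is determined by (\ref{Flow}), but we have not evaluated it.

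\section{Comparison with the supergraph calculations}
\label{S6}

Eq.~(\ref{R1}) coincides with the one-loop two-point function of \cite{BIMS}, including its finite part. To compare the terms with gauge legs, we integrate by parts in (\ref{OneLoop}) with the help of
\begin{equation}
D_1^{++}D_2^{++}\frac{(1^-2^-)}{(12)^2}=\frac{1}{(12)}-D_1^{--}\delta^{(1,-1)}(u_1,u_2)
\end{equation}
and use $\int d^{14}z\,du\;\tq\nabla^{--}q^+=i\int d\mu\;\tq F^{++}q^+$. This gives
\begin{equation}
\Gamma_\infty^{(1)}-\Gamma_{\infty,F}^{(1)}=\frac{2f_0^2(\xi_0-1)}{\ve(4\pi)^3}\Big(i\int d\mu\;\tq F^{++}q^+-\int d^{14}z\,du\;\tq q^-\Big),
\end{equation}
where $q_1^-=\int du_2\,U_{12}\,q_2^+/(12)$ solves $\nabla^{++}q^-=q^+$. This is exactly the gauge-dependent part of the main formula of \cite{BIMS}, where the higher orders in $V^{++}$ were restored from gauge invariance.

The restriction (\ref{Structure}) is proved without evaluating any diagram. It requires the Feynman gauge two-point function to vanish in one loop and to contain only the structure $1/(12)$ in two loops. Both properties were found by explicit calculation in \cite{Abelian,TwoPoint}.

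\section{Summary}

We have extended the one-loop analysis of \cite{BIMS} to all orders. The gauge dependence of the effective action of $6D$, ${\cal N}=(1,0)$ electrodynamics obeys the closed equation (\ref{Flow}), and for two hypermultiplet legs it exponentiates. In the Feynman gauge the harmonic degree of the $L$-loop propagator is at most $L/2$, whereas in any other $\xi$-gauge it is exactly $L$. This gap allowed us to calculate the two highest harmonic structures in every loop. The divergence found in \cite{BIMS} turns out to be the first member of the infinite sequence (\ref{RL}). We also obtained the gauge-dependent two-loop counterterm bilinear in the hypermultiplets, to all orders in $V^{++}$.

The explicit two-loop divergence with four hypermultiplet legs and the effect of an uncancelled anomaly remain to be worked out. The non-abelian case needs a different argument, since there the gauge parameter does not decouple as a free superfield.

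\appendix

\section{Harmonic structure of the Feynman gauge propagator}
\label{AppA}

Here we prove (\ref{Structure}), working in the analytic basis. After the hypermultiplets are integrated out, $\G_F$ is the average of $G(1,2)$ over $V^{++}$, weighted with the hypermultiplet determinant. Its $L$-loop part contains exactly $L$ gauge propagators, each proportional to
\begin{equation}\label{Feyn}
d_1(X)\,(\theta_1^+-\theta_2^+)^4\,\delta^{(-2,2)}(u_1,u_2).
\end{equation}
By dimensional analysis, each component of $\G_F^{(L)}$ is homogeneous in $x_1-x_2$, with a non-integer degree for generic $\ve$. It is therefore enough to consider $x_1\ne x_2$.

Decompose $V^{++}=V^{++}_{\rm WZ}-D^{++}\Lambda$, with both terms linear in $V^{++}$. The Wess--Zumino part \cite{GIOS} vanishes at $\theta^+=0$. It contains only the vector field, the gaugino and the auxiliary triplet, whose isospins are $0$, $\frac12$ and $1$. Let $\phi$ be the lowest component of $\Lambda$, and fix the residual freedom by $\int du\,\phi=0$. The determinant depends only on $V^{++}_{\rm WZ}$, while
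\begin{equation}
G(1,2)=e^{i\Lambda_1-i\Lambda_2}\,G_{\rm WZ}(1,2).
\end{equation}

Put $\theta_2^+=0$, so that $\Lambda_2=\phi_2$. The equation for $G_{\rm WZ}$ in its second argument reduces to $\partial_2^{++}G_{\rm WZ}=0$, where $\partial^{++}=u^{+i}\partial/\partial u^{-i}$. So $G_{\rm WZ}$ is linear in $u_2^+$. If also $\theta_1^+=0$, it is linear in $u_1^+$ as well. The remaining dependence on $u_2$ comes from the contractions of $\phi_2$, which are of three kinds.
\begin{enumerate}
\item Contractions at a single point are scaleless and vanish. This applies to $\Lambda_1$ as well.
\item The contraction of $\phi$ with a Wess--Zumino field has isospin at most $1$ in the harmonics, by $SU(2)$ invariance.
\item The contraction with $\Lambda_1$ follows from $\partial^{++}\phi=-V^{++}|_{\theta^+=0}$. At $\theta_2^+=0$ the propagator (\ref{Feyn}) has only a $(\theta_1^+)^4$ component, and its Wess--Zumino part is the projection on isospin $1$, with kernel $3(1^-2^+)^2$. By (\ref{Harm}),
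\begin{equation}
\partial_1^{++}\partial_2^{++}\frac{(1^-2^-)(1^-2^+)^2}{(12)}=3(1^-2^+)^2-\delta^{(-2,2)}(u_1,u_2).
\end{equation}
Since $\partial_1^{++}\partial_2^{++}$ has no $SU(2)$ invariant zero modes of charges $(-4,0)$, we get
\begin{equation}\label{Contr}
\langle\Lambda_1\phi_2\rangle\propto d_1(X)\,(\theta_1^+)^4\,\frac{(1^-2^-)(1^-2^+)^2}{(12)}.
\end{equation}
\end{enumerate}

First let $\theta_1^+=0$. Then (\ref{Contr}) vanishes, so each $\phi$ is contracted with a Wess--Zumino field and uses up one gauge propagator. A term with $n_1$ factors $\phi_1$ and $n_2$ factors $\phi_2$ thus has $n_1+n_2\le L$. Its isospin is at most $n_1+\frac12$ in $u_1$ and at most $n_2+\frac12$ in $u_2$. In an invariant function the two isospins are equal, and the invariants of charges $(1,1)$ with isospin at most $n+\frac12$ are spanned by $(12)s^k$, $0\le k\le n$. Since $\min(n_1,n_2)\le L/2$, the lowest component of $\G_F^{(L)}$ is $(12)$ times a polynomial in $s$ of degree at most $L/2$.

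Now let $\theta_1^+$ be arbitrary. The contraction (\ref{Contr}) is nilpotent, so it occurs at most once. It then multiplies a lowest component, whose factor $(12)$ cancels the pole. All other terms are polynomial in $u_2$ and hence, by invariance, in $u_1$. So at $\theta_2^+=0$ the function $\G_F^{(L)}$ is polynomial in the harmonics.

A supersymmetry transformation can always set $\theta_2^+=0$, so $\G_F^{(L)}$ has no terms supported at $u_1=u_2$. For $u_1\ne u_2$ one can set both $\theta_1^+$ and $\theta_2^+$ to zero, so the kernel is fixed by its lowest component. Therefore
\begin{equation}
\G_F^{(L)}=\sum_{0\le n\le L/2}g^{(L)}_{F,n}\,A_n .
\end{equation}

It remains to exclude $n=0$. The terms with $n\ge1$ are polynomial in the harmonics. By (\ref{Divisible}), at $\theta_2^+=0$ the term with $n=0$ has a pole proportional to $(\theta_1^+)^4\,\partial^2g^{(L)}_{F,0}(X)/(12)$. We have shown that there is no pole, so $\partial^2g^{(L)}_{F,0}=0$ for $X\ne0$. But $g^{(L)}_{F,0}\propto(X^2)^{-L-2+(L+1)\ve/2}$, and this power satisfies the Laplace equation only for $L=0$. Hence $g^{(L)}_{F,0}=0$ for $L\ge1$, which completes the proof.

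\section{Momentum integrals}
\label{AppB}

The product $d_\alpha d_2^{\,n}$ is a pure power of $X^2$. Inverting (\ref{d}), we find its Fourier transform
\begin{equation}\label{Y}
Y_n(\alpha)=\frac{\Gamma(3-\alpha-\frac\ve2)\,\Gamma(1-\frac\ve2)^n\,\Gamma(\alpha-n+\frac{n\ve}{2})}{(4\pi)^{nD/2}\,\Gamma(\alpha)\,\Gamma\big(n+3-\alpha-\frac{(n+1)\ve}{2}\big)}\,(P^2)^{n-\alpha-n\ve/2}.
\end{equation}
Using $\Gamma(1-L+L\ve/2)=2(-1)^{L-1}/(L!\,\ve)+O(\ve^0)$, we get in the leading order in $\ve$
\begin{gather}
Y_L(1)\simeq\frac{2\,(-P^2)^{L-1}}{\ve\,(4\pi)^{3L}\,L!\,(L+1)!},\qquad Y_2(2)\simeq\frac{1}{2\ve(4\pi)^6},\label{Poles}\\
Y_{L-2}(\ve-1)\simeq-\frac{12\,(-P^2)^{L-1}}{(4\pi)^{3(L-2)}\,L!\,(L+1)!}.
\end{gather}

The one-loop integral with propagator powers $a$ and $b$ is $(4\pi)^{-D/2}(P^2)^{D/2-a-b}B(a,b)$, where
\begin{equation}
B(a,b)=\frac{\Gamma(D/2-a)\,\Gamma(D/2-b)\,\Gamma(a+b-D/2)}{\Gamma(a)\,\Gamma(b)\,\Gamma(D-a-b)}.
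\end{equation}
The first integral in (\ref{F2}) reduces to such functions by the triangle rule \cite{CT}, and the second is an iterated one-loop integral. The result is
\begin{equation}\label{h}
h=B(1,1)\bigg\{\frac{2\big[B(2,1)-B(2,\frac\ve2)\big]}{2-\ve}+N\,B(1+\tfrac\ve2,1)\bigg\}=\frac{N-6}{18\,\ve^2}+O(\ve^{-1}).
\end{equation}

Finally, the term $\Delta\,\G_F^{(1)}$ in (\ref{cdef}) requires the convolution of $1/P^4$ with $C_R/P^2$. Up to a common factor $e^{-\gamma_E\ve/2}$ and relative corrections of order $\ve^2$, we have $B(2,1)=(1+\ve)/\ve$ and $B(2,1+\frac\ve2)=(1+\frac54\ve)/(2\ve)$. The convolution is therefore
\begin{equation}\label{Ladder}
\frac{B(2,1)\,B(2,1+\frac\ve2)}{(4\pi)^D\,(P^2)^{\ve}}-\frac{B(2,1)}{\ve\,(4\pi)^{3+D/2}\,(P^2)^{\ve/2}}=\frac{1}{(4\pi)^6}\Big(-\frac{1}{2\ve^2}+\frac{1}{8\ve}\Big)+O(\ve^0).
\end{equation}
The terms $\ve^{-1}\ln P^2$ cancel, as locality of the counterterm requires.

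\end{document}
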